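\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\DT}{\mathcal{DT}}
\newcommand{\Cu}{\mathbb{C}(\!(u)\!)}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Crit}{Crit}
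\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Gr}{Gr}

\title[Periodic cyclic homology of DT categories]{Global critical charts and the periodic cyclic homology of DT categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Toda's conjecture that the periodic cyclic homology of the DT and PT categories of a local surface is its cohomological Donaldson--Thomas invariant. The result holds for every smooth projective surface, every curve class, and stable sheaves of every dimension. We deduce it from a structure theorem: a quasi-smooth derived stack which embeds in a smooth quotient stack is globally the zero locus of a section of a vector bundle. Consequently all these moduli spaces are global critical loci, and their DT categories are categories of matrix factorizations of a single function. We also show that the categories are smooth, and that they are proper when the moduli space is proper.
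\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the DT categories of a local surface compute its cohomological Donaldson--Thomas invariants. These categories were defined by Toda \cite{T}, and they are the terms of the categorical DT/PT correspondence of P\u{a}durariu and Toda \cite{PT1, PT2}. Reading that correspondence as a refinement of the numerical one presupposes that the categories recover the invariants. Toda conjectured that they do \cite[Conjecture~3.3.4]{T}, and verified the numerical form of the conjecture in a special case. We prove the conjecture by constructing a global critical chart for every moduli space involved.

\subsection{The comparison theorem}\label{ss:main}
Let $S$ be a smooth complex projective surface and let $X=\Tot_S(\omega_S)$. Let $N$ be one of the following quasi-projective schemes:
\begin{enumerate}[(a)]
\item the Hilbert scheme $I_X(\beta,n)$ of compact subschemes of dimension at most one, with curve class $\beta$ on $S$ and Euler characteristic $n$;
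\item the moduli space $P_X(\beta,n)$ of stable pairs with these invariants;
\item the moduli space $M_X(v)$ of compactly supported Gieseker stable sheaves on $X$ whose push-forward to $S$ has numerical class $v$.
\end{enumerate}
By \cite{T}, there is a quasi-smooth derived stack $\M$ of finite type such that $N$ is a conical open substack of the truncation of the $(-1)$-shifted cotangent stack $\Omega_{\M}[-1]$. In (a) and (b), $\M$ parametrizes pairs $\OO_S\to F$ and has virtual dimension $\nu=\beta^2+n$. In (c), it is the $\C^*$-rigidification of a stack of sheaves on $S$, and $\nu=1-\chi_S(v,v)$.

The ($\C^*$-equivariant) DT category is the dg-quotient
\begin{equation}\label{def:DT}
\DT(N):=D^b(\M)\big/\{F\mid \text{the singular support of $F$ does not meet } N\}.
\end{equation}
The scheme $N$ also carries a canonical orientation, and hence a perverse sheaf $\varphi_N$, see \cite{BBDJS}. Its hypercohomology is the cohomological DT invariant. Our main result compares the two.

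\begin{thm}\label{thm:main}
In each of the cases \emph{(a)}, \emph{(b)}, \emph{(c)}, there is an isomorphism of $\Z/2$-graded $\Cu$-vector spaces
\[
\HP_*(\DT(N))\cong H^{*+\nu}(N,\varphi_N)\otimes_{\Q}\Cu .
\]
In case \emph{(c)}, the same holds for the twisted categories $\DT(N)_\lambda$, $\lambda\in\Z$.
\end{thm}

Theorem~\ref{thm:general} gives the statement for general quasi-smooth stacks which embed in a smooth quotient stack. The Euler characteristic of $\varphi_N$ is the Behrend weighted Euler characteristic of $N$, see \cite{Beh, BBDJS}. We thus obtain the numerical invariants.

\begin{cor}
For every $S$, $\beta$ and $n$, we have
\begin{align*}
\chi\big(\HP_*(\DT(I_X(\beta,n)))\big)&=(-1)^{\beta^2+n}\,\mathrm{DT}_{\beta,n},\\
\chi\big(\HP_*(\DT(P_X(\beta,n)))\big)&=(-1)^{\beta^2+n}\,\mathrm{PT}_{\beta,n}.
\end{align*}
\end{cor}

The stack $\M$ usually has points with non-reductive stabilizers, and $D^b(\M)$ is usually neither smooth nor proper. The quotient \eqref{def:DT} behaves better.

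\begin{thm}\label{thm:saturated}
In each of the cases \emph{(a)}, \emph{(b)}, \emph{(c)}, the dg-category $\DT(N)$ is smooth over $\C$. If $N$ is proper, then $\DT(N)$ is proper, and there is an isomorphism of $\Z/2$-graded vector spaces
\[
\HH_*(\DT(N))\cong H^{*+\nu}(N,\varphi_N)\otimes_{\Q}\C .
\]
\end{thm}

\subsection{Global critical charts}
In \cite[Theorem~1.3]{PT1}, a stack of pairs supported on reduced plane curves is written as the critical locus of an explicit function, and this presentation is used to define its DT and PT categories. Such a presentation, though not an explicit one, exists on every local surface.

Let $\mathcal{M}_X$ be the stack of compactly supported coherent sheaves on $X$. Let $\mathcal{M}_X^{\dag}$ be the stack of D0-D2-D6 bound states of \cite{T}; it contains $I_X(\beta,n)$ and $P_X(\beta,n)$ as open substacks.

\begin{thm}\label{thm:critical}
Let $N$ be a $\C^*$-invariant open substack of finite type of $\mathcal{M}_X$ or of $\mathcal{M}^{\dag}_X$, or let $N=M_X(v)$. There are a smooth quotient stack $\U$ with a $\C^*$-action and a homogeneous function $w\colon\U\to\C$ such that
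\[
N=\Crit(w),\qquad \varphi_N\cong\varphi_w\big(\Q_{\U}[\dim\U]\big),
\]
and such that the idempotent completion of $\DT(N)$ is the category $\MF^{\mathrm{gr}}(\U,w)$ of graded matrix factorizations. If $N$ is a scheme, then $\U$ can be chosen to be Deligne--Mumford.
\end{thm}

Theorem~\ref{thm:critical} comes from a general result, Theorem~\ref{thm:zero}: the stack $\M$ is equivalent to the derived zero locus of one section of one vector bundle on a smooth quotient stack.

Locally on $\M$ this is standard. Globally, the normal bundle of $\M$ in a given smooth stack need not extend to a neighbourhood of $\M$, so the ambient stack has to be changed. We first give the structure sheaf of $\M$ a finite resolution by generators and relations. We then remove the generators of degree at least two, starting from the top. The obstructions are classes in coherent cohomology. We kill them by adding acyclic pairs of generators in lower degrees, which in degree zero amounts to replacing the ambient stack by an affine bundle over it.

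Efimov's computation \cite{Ef} of the periodic cyclic homology of matrix factorizations applies to quasi-projective varieties, while $\U$ is a stack which may be non-separated. We bridge this gap with a second affine bundle, which is a quasi-affine variety near the critical locus.

\subsection{Related work}
When $\M$ is a quasi-projective derived scheme and $N$ is the whole cone, the comparison follows from Preygel's computation of $\HP_*(D^b(\M))$ \cite{Pre2} and Kinjo's dimensional reduction \cite{Kin}. Schefers \cite{Sch1, Sch2} treats singular support conditions for schemes which are given as zero loci. P\u{a}durariu and Toda \cite{PT3} compute the topological K-theory of quasi-BPS categories of symmetric quivers with potential. Toda \cite[Subsection~3.3]{T} proves the equality of Euler characteristics under a technical assumption on $\M$, which holds when its truncation is a quasi-projective scheme.

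Global critical charts for local curves are due to Kinjo and Masuda \cite{KM}. Oh and Thomas \cite{OT} construct global Kuranishi charts for projective schemes with a perfect obstruction theory; their ambient spaces are not holomorphic in general.

Our proof borrows the dg-manifolds of Ciocan-Fontanine and Kapranov \cite{CFK}, the cancellation of contractible pairs of generators (compare \cite{BLX}), Jouanolou's affine bundle \cite{Jou}, and the treatment of Azumaya algebras by Tabuada and Van den Bergh \cite{TV}.

Two questions are not settled here. We do not treat quasi-smooth stacks which admit no embedding in a smooth quotient stack. We also do not treat compact Calabi--Yau 3-folds, for which \cite{PT1} predicts a categorical DT/PT correspondence as well. See \cite{HHR} and the introduction of \cite{BPT} for the problem of defining DT categories in that case.

\section{Preliminaries}

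\subsection{Notations}\label{ss:notation}
All stacks are over $\C$, and of finite type unless stated otherwise. We write $\QCoh$ for the $\infty$-category of quasi-coherent complexes and $\pi_iF=\mathcal{H}^{-i}(F)$. A complex is $n$-connective if $\pi_i=0$ for $i<n$.

Let $R\to R'$ be a map of connective commutative algebras which is surjective on $\pi_0$, and let $J$ be its fibre. We use the following facts, see \cite[Theorem~7.4.3.1, Corollary~7.4.3.2]{Lur}.
\begin{enumerate}[(C1)]
\item If $J$ is $n$-connective, then the natural map $J\to\LL_{R'/R}[-1]$ has $2n$-connective fibre. In particular it is surjective on $\pi_n$.
\item If $\pi_0R\cong\pi_0R'$ and $\LL_{R'/R}[-1]$ is $n$-connective, then $J$ is $n$-connective.
\end{enumerate}
In (C1) we have composed the map $J\otimes_RR'\to\LL_{R'/R}[-1]$ of \cite{Lur} with $J\to J\otimes_RR'$, whose fibre is $J\otimes_RJ$.

\subsection{Basic stacks}
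We call a stack \emph{basic} if it has the form $\A=Y/G$, with $G$ reductive and $Y$ smooth and quasi-affine. Then $Y$ is an invariant open subset of an affine $G$-scheme $\overline{Y}$ of finite type. A basic stack has affine diagonal and finite cohomological dimension. The class of basic stacks is preserved by passing to open substacks, vector bundles, affine bundles, Grassmann bundles and finite disjoint unions.

A derived stack $\M$ is \emph{embeddable over} a basic stack $\A_0$ if it is open in a derived stack which is affine over $\A_0$.

\begin{lemma}\label{lem:lift}
Let $\A$ be basic, let $F\in\QCoh(\A)$, and let $F'\subset\pi_0F$ be a coherent subsheaf. There are a vector bundle $E$ on $\A$ and a map $E\to F$ whose image in $\pi_0F$ contains $F'$.
\end{lemma}

\begin{proof}
The push-forward of $F$ to $\overline{Y}$ is the equivariant module $R\Gamma(Y,F)$, and its restriction to $Y$ is $F$. So $H^0(Y,F)$ generates $\pi_0F$. Choose a finite dimensional subrepresentation $V\subset H^0(Y,F)$ which generates a subsheaf containing $F'$. Since $G$ is reductive, the inclusion lifts to an equivariant map $V\to R\Gamma(Y,F)$. Take $E=V\otimes\OO$.
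\end{proof}

\begin{lemma}\label{lem:jou}
Let $\A=Y/G$ be basic.
\begin{enumerate}[\upshape(i)]
\item There is an affine bundle $\pi\colon\widetilde{Y}/G\to\A$ with $\widetilde{Y}$ affine.
\item Let $F$ be a vector bundle on $\A$ and let $\alpha\in H^p(\A,F)$ with $p\geq1$. There is an inclusion of a subbundle $\OO_\A\subset\E$ such that $\alpha$ maps to zero in $H^p(\A,F\otimes\E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complement $\overline{Y}\setminus Y$ is the zero set of an equivariant map $f\colon\overline{Y}\to V$ to a representation. Let
\[
\widetilde{Y}=\{(y,\xi)\in\overline{Y}\times V^\vee\mid\langle\xi,f(y)\rangle=1\}.
\]
This proves (i). The sheaf $\pi_*\OO$ is the union of the bundles $\Sym^kV\otimes\OO_\A$ along multiplication by the nowhere vanishing section $f$. Since $H^p(\A,F\otimes\pi_*\OO)=0$, one of these bundles works in (ii).
\end{proof}

\subsection{Matrix factorizations}\label{ss:MF}
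Let $\U$ be basic. Let $w$ be a function on $\U$ which is non-zero on each component and has no critical value other than $0$. We denote by $\MF^\infty(\U,w)$ the $\Z/2$-graded coderived category of quasi-coherent factorizations, and by $\MF(\U,w)$ its subcategory of compact objects. For a closed substack $Z$, the subscript $Z$ indicates the objects which vanish on $\U\setminus Z$. We use the following standard facts, see \cite[Section~3]{BFK} and \cite{EP, PV}.

\begin{enumerate}[(M1)]
\item The coherent factorizations are compact generators, and each of them is isomorphic to a locally free one. For locally free $P$ and $P'$ of finite rank, the morphism complex is $R\Gamma(\U,\mathcal{H}om(P,P'))$. The cohomology sheaves of $\mathcal{H}om(P,P')$ are coherent and supported on $\Crit(w)$.
\item If $Z$ is the zero set of a section $t$ of a vector bundle, then $\MF^\infty_Z(\U,w)$ is generated by the compact objects $P\otimes\Kos(t)$, where $\Kos(t)$ is the Koszul complex. The sequence
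\[
\MF_Z(\U,w)\to\MF(\U,w)\to\MF(\U\setminus Z,w)
\]
is exact, that is, the last term is the idempotent completion of the quotient.
\end{enumerate}

Suppose that $\C^*$ acts on $\U$, with $-1$ acting trivially and $w$ of weight two. A graded factorization is an equivariant sheaf with an endomorphism of weight one whose square is $w$. These form a $\Z$-graded category $\MF^{\mathrm{gr}}(\U,w)$, for which (M1) and (M2) also hold. We regard a $\Z$-graded dg-category as $\Z/2$-graded by summing the even and the odd degrees, and we call the result its \emph{folding}. The next lemma is known, compare \cite[Subsection~3.3]{T}.

\begin{lemma}\label{lem:fold}
The folding of $\MF^{\mathrm{gr}}(\U,w)$ is Morita equivalent to $\MF(\U,w)$.
\end{lemma}

\begin{proof}
For graded $P$ and $P'$, the complex $R\Gamma(\U,\mathcal{H}om(P,P'))$ is the sum of its weight spaces. So the forgetful functor is fully faithful on the folding.

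Its right adjoint on the large categories is coinduction from $\{\pm1\}$ to $\C^*$. The underlying factorization of the coinduction of $F$ is the push-forward to $\U$ of the family of translates of $F$, parametrized by $z\in\C^*/\{\pm1\}$. The cone of $z^2-1$ on it is $F$. Hence the right adjoint is conservative, and graded factorizations generate.
\end{proof}

\begin{lemma}\label{lem:excision}
Let $f\colon\W\to\U$ be a representable, separated, \'etale morphism of basic stacks which is an isomorphism over a closed substack $Z\subset\U$. Then $f^*\colon\MF_Z(\U,w)\to\MF_Z(\W,w)$ is an equivalence.
\end{lemma}

\begin{proof}
The map $f$ is an isomorphism over each infinitesimal neighbourhood of $Z$. Hence $f^*$ preserves the cohomology of coherent sheaves supported on $Z$. By (M1) and finiteness of the cohomological dimension, $f^*$ is fully faithful on $\MF_Z$.

Let $P$ be a coherent factorization on $\W$. The diagonal of $f$ is open and closed, so $P$ is a direct summand of the underived $f^*f_*P$. The factorization $f_*P$ is the union of its coherent subfactorizations $P'$, so $P$ is a direct summand of some $f^*P'$. Choose $t$ on $\U$ as in (M2). Then the generator $P\otimes f^*\Kos(t)$ is a summand of $f^*(P'\otimes\Kos(t))$.
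\end{proof}

\subsection{Periodic cyclic homology}
As in \cite{Ef}, for a $\Z/2$-graded dg-category $\mathcal{C}$ with mixed Hochschild complex $(C(\mathcal{C}),b,B)$ we put
\[
\HP_*(\mathcal{C})=H_*\big(C(\mathcal{C})(\!(u)\!),\,b+uB\big).
\]
For a $\Z$-graded category we apply this to the folding. The functor $\HP_*$ is Morita invariant, is additive on exact triangles of functors, and takes exact sequences to long exact sequences \cite{Kel}. Moreover
\begin{equation}\label{A1}
\HP_*(\mathcal{C})\xrightarrow{\ \sim\ }\HP_*(\mathcal{C}\otimes\C[t]).
\end{equation}
Indeed, the mixed complex of $\C[t]$ is the sum of $\C$ and a free $\C[B]/(B^2)$-module, and the tensor product of any mixed complex with a free module has zero periodic homology.

We normalize the vanishing cycle functor $\varphi_w$ so that it preserves perverse sheaves.

\begin{thm}[{\cite[Theorem~1.1]{Ef}}]\label{thm:efimov}
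If $U$ is a smooth quasi-projective variety and $w$ is as in Subsection~\ref{ss:MF}, then
\[
\HP_*(\MF(U,w))\cong H^*(\Crit(w),\varphi_w\Q_U)\otimes_\Q\Cu
\]
as $\Z/2$-graded vector spaces.
\end{thm}

\subsection{DT categories and DT sheaves}\label{ss:DT}
Let $\M$ be quasi-smooth, and let $N$ be a conical open substack of the truncation of $\Omega_\M[-1]$. We define $\DT(N)$ by \eqref{def:DT}, using the singular support of \cite{AG}. The pull-back of $\det\LL_\M$ is an orientation of $N$, and $\varphi_N$ is the associated perverse sheaf \cite{BBDJS, BBBJ, Kin}.

Suppose that $\M$ is the derived zero locus of a section $s$ of a vector bundle $E$ on a basic stack $\A$. After replacing $(\A,E,s)$ by $(\A\times\C,\,E\oplus\OO,\,(s,t))$, where $t$ is the coordinate on $\C$, we may assume that $s$ is non-zero on each component. Put
\[
\V=\Tot_\A(E^\vee),\qquad w(a,\xi)=\langle s(a),\xi\rangle,
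\]
and let $\C^*$ act on the fibres of $\V$ with weight two. Then $\Omega_\M[-1]$ is the derived critical locus of $w$, as a $(-1)$-shifted symplectic stack. Let
\begin{equation}\label{def:U}
\U=\V\setminus\big(\Crit(w)\setminus N\big).
\end{equation}
This is a basic stack, the critical locus of $w$ on it is $N$, and its dimension has the parity of the virtual dimension of $\M$.

\begin{prop}\label{prop:chart}
In this situation, the idempotent completion of $\DT(N)$ is $\MF^{\mathrm{gr}}(\U,w)$, and $\varphi_N\cong\varphi_w(\Q_\U[\dim\U])$.
\end{prop}

\begin{proof}
Koszul duality gives an equivalence $\MF^{\mathrm{gr}}(\V,w)\simeq D^b(\M)$ which takes supports to singular supports, see \cite{Is} and \cite[Theorem~2.3.3, Proposition~2.3.9]{T}. The case of a basic $\A$ follows from the affine case. Indeed, the functor has a globally defined kernel and morphisms on both sides are computed locally, so it is fully faithful. The category $D^b(\M)$ is generated by coherent sheaves on the truncation of $\M$, and up to a twist and a shift these correspond to their pull-backs to $\V$. The first claim now follows from (M2).

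The sheaf $\varphi_w(\Q_\U[\dim\U])$ is the DT sheaf for the orientation $\det\LL_\V$, see \cite{BBDJS, BBBJ}. The cotangent complex of the derived critical locus has a self-dual filtration with graded pieces
\[
\LL_\A,\qquad E^\vee[1]\oplus E,\qquad \LL_\A^\vee[1].
\]
The subcomplex $\LL_\M$ consists of $\LL_\A$ and $E^\vee[1]$, and the subcomplex $\LL_\V$ consists of $\LL_\A$ and $E$. So both orientations have the underlying line bundle $\det\LL_\A\otimes\det E$. Their squaring isomorphisms are computed from the same pairings on the graded pieces, and so they differ by a locally constant scalar. A scalar has a square root, so the orientations are isomorphic. Compare \cite[Section~2]{Kin}.
\end{proof}

\subsection{Twists}\label{ss:twist}
Let $\A_0$ be basic with a map to $BPGL_k$, and let $\lambda\in\Z$. Every stack over $\A_0$ carries the $\C^*$-gerbe pulled back from $BGL_k\to BPGL_k$. The \emph{$\lambda$-twisted} version of any of the above categories is the weight $\lambda$ part of the corresponding category on the gerbe. The gerbe over a basic stack is basic, so the categorical statements of Subsections~\ref{ss:MF} and~\ref{ss:DT} hold for the twisted categories.

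\section{Quasi-smooth stacks as global zero loci}

In this section we prove the following theorem.

\begin{thm}\label{thm:zero}
Let $\M$ be a quasi-smooth derived stack which is embeddable over a basic stack $\A_0$. There are a smooth representable morphism of basic stacks $\A\to\A_0$, a vector bundle $E$ on $\A$, and a section $s$ of $E$, such that $\M$ is equivalent over $\A_0$ to the derived zero locus of $s$.
\end{thm}

We may treat the connected components of $\M$ separately, so we assume that $\M$ is connected.

\subsection{Finite cell structures}
Let $\A$ be basic and let $R$ be a connective commutative algebra in $\QCoh(\A)$. Let $E$ be a vector bundle on $\A$, and let $E[n]\to R$ be a map with $n\geq0$. We say that
\[
R'=R\otimes_{\Sym(E[n])}\OO_\A
\]
is obtained from $R$ by \emph{attaching a cell}.

Suppose that $\M\to\A$ is a closed immersion, and let $R\to\OO_\M$ be a map of algebras with fibre $J$. Put
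\[
\KK(R):=\LL_{\OO_\M/R}[-1]\in\QCoh(\M).
\]
A map $E[n]\to J$ gives an attaching map $E[n]\to R$, together with a map $R'\to\OO_\M$. There is a cofibre sequence
\begin{equation}\label{cofibre}
E|_\M[n]\to\KK(R)\to\KK(R'),
\end{equation}
in which the first arrow is induced by $E[n]\to J\to\KK(R)$.

\begin{prop}\label{prop:cells}
There are a smooth representable morphism of basic stacks $\A\to\A_0$ and a closed immersion $\M\to\A$ over $\A_0$ such that $\OO_\M$ is obtained from $\OO_\A$ by attaching finitely many cells.
\end{prop}

\begin{proof}
Given $\M\to\A$, we call a vector bundle on $\M$ \emph{good} if it is an iterated extension of restrictions of vector bundles on $\A$. Good bundles are closed under duals, tensor products, and symmetric and exterior powers.

\begin{step}
We can choose $\M\to\A$ so that $\KK(\OO_\A)$ is a good bundle.
\end{step}
Let $\M$ be open in $\overline{\M}$, with $\overline{\M}$ affine over $\A_0$. Apply Lemma~\ref{lem:lift} to a coherent subsheaf which generates the algebra $\pi_0\OO_{\overline{\M}}$. This gives a closed immersion of $\overline{\M}$ into a vector bundle over $\A_0$. After removing $\overline{\M}\setminus\M$, we get a closed immersion of $\M$ into a basic stack $\A_1$.

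Since $\M$ is quasi-smooth and $\A_1$ is smooth, $C=\LL_{\M/\A_1}[-1]$ is a vector bundle on $\M$. By Lemma~\ref{lem:lift}, it is a quotient of $F|_\M$ for a vector bundle $F$ on $\A_1$. This quotient defines a closed immersion of $\M$ into a Grassmann bundle $\A$ of quotients of $F$, and $C$ is the restriction of the tautological quotient. The transitivity sequence
\[
C\to\KK(\OO_\A)\to\Omega_{\A/\A_1}|_\M
\]
shows that $K_0:=\KK(\OO_\A)$ is good. Fix $c\geq1$ which bounds the cohomological dimension of $\A$.

\begin{step}
We attach cells in low degrees.
\end{step}
Starting from $R_0=\OO_\A$, we construct maps $R_n\to\OO_\M$ with $n$-connective fibre $J_n$, such that $\KK(R_n)=K_n[n]$ for a vector bundle $K_n$ on $\M$.

Given $R_n$, use Lemma~\ref{lem:lift} to choose a map $E_{n+1}[n]\to J_n$ which is surjective on $\pi_n$, and attach the corresponding cell. By (C1), the map $E_{n+1}|_\M\to K_n$ is surjective. Let $K_{n+1}$ be its kernel. Then $\KK(R_{n+1})=K_{n+1}[n+1]$ by \eqref{cofibre}. We have $\pi_0R_{n+1}\cong\pi_0\OO_\M$, so $J_{n+1}$ is $(n+1)$-connective by (C2).

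\begin{step}
The complex $\KK(R_c)$ has a finite increasing filtration whose successive quotients are
\begin{equation}\label{pieces}
F_1|_\M[m_1],\ \ldots,\ F_l|_\M[m_l],\qquad c\leq m_1\leq\cdots\leq m_l,
\end{equation}
where the $F_i$ are vector bundles on $\A$.
\end{step}
Dualize the sequences $K_{n+1}\to E_{n+1}|_\M\to K_n$. We see that $K_c^\vee$ has an increasing filtration with successive quotients
\[
E_c^\vee|_\M,\quad E_{c-1}^\vee|_\M[1],\quad\ldots,\quad E_1^\vee|_\M[c-1],\quad K_0^\vee[c].
\]
Thus the $j$-th quotient, for $j\geq0$, is a good bundle shifted by $[j]$.

An exterior power of $K_c^\vee$ is a summand of a tensor power. So it inherits a finite filtration, whose associated graded is the exterior power of the associated graded. Its $j$-th quotient is again a good bundle shifted by $[j]$.

Let $r$ be the rank of $K_c$. We may assume that $r\geq1$, and then
\[
K_c\cong\textstyle\bigwedge^{r-1}K_c^\vee\otimes\det K_c .
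\]
The line bundle $\det K_c$ is the restriction of a line bundle on $\A$. So $K_c$ also has a finite filtration whose $j$-th quotient is a good bundle shifted by $[j]$. Refining it and shifting by $[c]$ gives \eqref{pieces}.

\begin{step}
We attach the remaining cells.
\end{step}
Let $R\to\OO_\M$ be an isomorphism on $\pi_0$, and suppose that $\KK(R)$ has a filtration as in \eqref{pieces}. Put $m=m_1$. By (C2), the fibre $J$ is $m$-connective. By (C1), the fibre $J'$ of $J\to\KK(R)$ is $2m$-connective.

The obstruction to lifting $F_1[m]\to\KK(R)$ to $J$ lies in $\pi_{m-1}R\Gamma(\A,F_1^\vee\otimes J')$. This complex is $(2m-c)$-connective and $m\geq c$, so the obstruction vanishes. We attach the cell given by a lift. By \eqref{cofibre}, this removes the first term of \eqref{pieces}, and it does not change $\pi_0R$.

Starting from $R_c$, after $l$ steps we reach an algebra $R$ with $\KK(R)=0$. Then $R\simeq\OO_\M$ by (C2).
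\end{proof}

\subsection{Models and their enlargements}
A \emph{model} is a pair $(\A,\B)$, where $\A$ is a basic stack and $\B=\bigoplus_{i\geq0}\B_i$ is a sheaf of strictly commutative dg $\OO_\A$-algebras with differential $d$ of degree $-1$. We require that, locally in the smooth topology, the graded algebra $\B$ is free on finitely many generators of positive degree. A model defines a derived closed substack $\Spec\B$ of $\A$.

Let $\B_+=\bigoplus_{i>0}\B_i$. Let $D_i=(\B_+^2)_i$ be the decomposable elements of degree $i$, and let $Q_i=\B_i/D_i$. These are vector bundles, but the sequence
\begin{equation}\label{indec}
0\to D_i\to\B_i\to Q_i\to0
\end{equation}
need not split globally. The \emph{height} of the model is the largest $i$ with $Q_i\neq0$. A model of height at most one is the Koszul complex of a section of $\B_1^\vee$.

For a vector bundle $V$ and $j\geq1$, let $\mathcal{K}_j(V)$ be the free commutative dg-algebra on the complex $\mathrm{id}\colon V\to V$ placed in degrees $j$ and $j-1$. It is quasi-isomorphic to $\OO_\A$. A map of dg-algebras $\mathcal{K}_j(V)\to\B$ is the same as a linear map $V\to\B_j$.

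Given an inclusion of a subbundle $\OO_\A\subset\E$, put
\[
\B'=\B\otimes_{\mathcal{K}_j(\B_j)}\mathcal{K}_j(\B_j\otimes\E),\qquad \pi\colon\A'=\Spec\B'_0\to\A .
\]
We regard $\B'$ as a sheaf on $\A'$, and we call $(\A',\B')$ an \emph{enlargement in degree $j$}. A local splitting of $\OO_\A\subset\E$ identifies $\B'$ with $\B\otimes\mathcal{K}_j(\B_j\otimes\E/\OO_\A)$. This gives the following properties.
\begin{enumerate}[(E1)]
\item The pair $(\A',\B')$ is a model. The map $\pi$ is an affine bundle, and it is an isomorphism if $j\geq2$. The map $\Spec\B'\to\Spec\B$ is an equivalence.
\item For $i>j$, we have $Q_i'=\pi^*Q_i$.
\item The map $\pi^*\B_j\to\B_j'$ factors through $\pi^*(\B_j\otimes\E)$.
\end{enumerate}

Let $T$ be a rule which assigns to each model a vector bundle $T(\B)$ on its base, together with a map $\pi^*T(\B)\to T(\B')$ for each enlargement. Examples are $\B_i$, $D_i$, $Q_i$ and their tensor products. We call $T$ \emph{$j$-effaceable} if the following holds. For every model $(\A,\B)$, every vector bundle $F$ on $\A$ and every $p\geq1$, each class in $H^p(\A,T(\B)\otimes F)$ becomes zero after finitely many enlargements in degrees at most $j$. Here $F$ is pulled back at each enlargement.

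\begin{lemma}\label{lem:efface}
For $j\geq1$, the bundles $\B_j$ and $Q_j$ are $j$-effaceable, and $D_j$ is $(j-1)$-effaceable.
\end{lemma}

\begin{proof}
The bundle $\B_j$ is $j$-effaceable by Lemma~\ref{lem:jou}(ii) and (E3). We record three closure properties of $j$-effaceable rules.
\begin{itemize}
\item A natural direct summand of a $j$-effaceable rule is $j$-effaceable.
\item If $T$ is $j$-effaceable, then so is $T\otimes T'$ for any rule $T'$. Indeed, we can absorb $T'(\B)$ into $F$.
\item Let $0\to T'\to T\to T''\to0$ be a natural exact sequence. If $T'$ and $T''$ are $j$-effaceable, then so is $T$. If $T'$ and $T$ are $j$-effaceable, then so is $T''$. In both cases we first kill the image of the class in the next term of the long exact sequence, then lift the class to the previous term and kill the lift.
\end{itemize}

We argue by induction on $j$, starting from $D_1=0$. The bundle $D_j$ has a finite filtration by the $(\B_+^k)_j$ with $k\geq2$. The $k$-th graded piece is the degree $j$ part of $\Sym^k(\bigoplus_iQ_i)$. It is a natural summand of a sum of bundles $Q_{i_1}\otimes\cdots\otimes Q_{i_k}$ in which all indices are less than $j$. So $D_j$ is $(j-1)$-effaceable. Then $Q_j$ is $j$-effaceable by \eqref{indec}.
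\end{proof}

\subsection{Existence of a model}

\begin{prop}\label{prop:model}
Let $R$ be obtained from $\OO_\A$ by attaching finitely many cells. There is a model $(\A',\B)$, with $\A'\to\A$ a tower of affine bundles, such that $\Spec\B\simeq\Spec R$ over $\A$.
\end{prop}

\begin{proof}
We use induction on the number of cells. Suppose that $(\A',\B)$ is a model, and that a cell is attached to it along a map $\alpha\colon E[n]\to\B$ in $\QCoh(\A')$. If $\alpha$ is represented by a chain map, then the result has the model $\B\otimes\Sym(E[n+1])$, with differential twisted by $\alpha$. So it suffices to show that $\alpha$ becomes a chain map after finitely many enlargements.

Let $\B_{\leq m}\subset\B$ be the subcomplex of terms of degree at most $m$. The quotient is $(m+1)$-connective, and $\A'$ has finite cohomological dimension. Hence $\alpha$ factors through $\B_{\leq m}$ for some $m\geq n$.

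Suppose that $m>n$. The composition $E[n]\to\B_{\leq m}\to\B_m[m]$ is a class in $H^{m-n}(\A',\B_m\otimes E^\vee)$. By Lemma~\ref{lem:efface}, it vanishes after enlarging the model, and then $\alpha$ factors through $\B_{\leq m-1}$.

We thus reach $m=n$. A map $E[n]\to\B_{\leq n}$ in the derived category is the same as a map of sheaves $E\to\ker(d\colon\B_n\to\B_{n-1})$, which is a chain map.
\end{proof}

\subsection{Lowering the height}

\begin{prop}\label{prop:height}
Let $(\A,\B)$ be a model of height $h\geq2$ such that $\Spec\B$ is quasi-smooth. There is a model $(\A',\B')$ of height less than $h$, with $\A'$ open in a tower of affine bundles over $\A$, such that $\Spec\B'\simeq\Spec\B$ over $\A$.
\end{prop}

\begin{proof}
The sequence \eqref{indec} for $i=h$ has a class in $H^1(\A,D_h\otimes Q_h^\vee)$. By Lemma~\ref{lem:efface}, this class vanishes after enlargements in degrees less than $h$. By (E2), these enlargements preserve the height and replace $Q_h$ by its pull-back. So we may assume that there is a splitting $\sigma\colon Q_h\to\B_h$. Consider the composition
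\[
\delta\colon Q_h\xrightarrow{\ \sigma\ }\B_h\xrightarrow{\ d\ }\B_{h-1}\longrightarrow Q_{h-1}.
\]

Let $x$ be a point of $\Spec\B$. The map $d\colon\B_1\to\OO_\A$ vanishes at $x$, so $d$ induces a complex
\[
Q_h|_x\xrightarrow{\ \delta\ }Q_{h-1}|_x\to\cdots\to Q_1|_x,
\]
and this complex is the fibre of $\LL_{\Spec\B/\A}$ at $x$. By quasi-smoothness, its homology lies in degree one. So $\delta$ is injective at $x$. After replacing $\A$ by an open neighbourhood of $\Spec\B$, we may assume that $\delta$ is the inclusion of a subbundle.

The splitting $\sigma$ defines a map $\mathcal{K}_h(Q_h)\to\B$. If $e_1,\ldots,e_k$ is a local basis of $Q_h$, then the elements $\sigma(e_i)$ and $d\sigma(e_i)$ are linearly independent in each fibre of $\bigoplus_iQ_i$. So they are part of a local system of free generators of $\B$, and $\B$ is locally semi-free over $\mathcal{K}_h(Q_h)$. Put
\[
\B'=\B\otimes_{\mathcal{K}_h(Q_h)}\OO_\A .
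\]
This algebra is locally free on the remaining generators, which have degree less than $h$. The augmentation $\mathcal{K}_h(Q_h)\to\OO_\A$ is a quasi-isomorphism, and hence so is $\B\to\B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
By Propositions~\ref{prop:cells} and~\ref{prop:model}, the stack $\M$ has a model whose base is smooth and representable over $\A_0$. Applying Proposition~\ref{prop:height} repeatedly, we obtain a model of height at most one, which is a Koszul complex.
\end{proof}

\section{The periodic cyclic homology of DT categories}

In this section we prove the theorems of the introduction. The general form of Theorem~\ref{thm:main} is the following.

\begin{thm}\label{thm:general}
Let $\M$ be a quasi-smooth derived stack of virtual dimension $\nu$ which is embeddable over a basic stack $\A_0$. Let $N$ be a conical open substack of the truncation of $\Omega_\M[-1]$, and assume that $N$ is an algebraic space. Then
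\[
\HP_*(\DT(N))\cong H^{*+\nu}(N,\varphi_N)\otimes_\Q\Cu
\]
as $\Z/2$-graded vector spaces. The same holds for the twists of Subsection~\ref{ss:twist}.
\end{thm}

Until Subsection~\ref{ss:proofs}, we keep these assumptions. We present $\M$ as in Theorem~\ref{thm:zero}, and we let $(\U,w)$ be as in \eqref{def:U}. We write $w$ also for its pull-backs. In Subsections~\ref{ss:affine} and~\ref{ss:invariance}, all categories may be twisted.

\subsection{An affine bundle over the chart}\label{ss:affine}
Let $\pi\colon\widetilde{\U}=\widetilde{Y}/G\to\U$ be an affine bundle as in Lemma~\ref{lem:jou}(i), of rank $r$. The critical locus of $w$ on $\widetilde{\U}$ is $\widetilde{N}=\pi^{-1}(N)$.

\begin{lemma}\label{lem:luna}
There is an open neighbourhood $U\subset\widetilde{\U}$ of $\widetilde{N}$ which is a smooth quasi-affine scheme.
\end{lemma}

\begin{proof}
Let $C\subset\widetilde{Y}$ be the preimage of $\widetilde{N}$. It is closed, and its points have trivial stabilizers because $\widetilde{N}$ is an algebraic space. All orbits in $C$ have the same dimension, so they are closed in $\widetilde{Y}$. By Luna's slice theorem \cite{Lun}, the map $\widetilde{Y}\to\widetilde{Y}/\!\!/G$ is a $G$-torsor over an open neighbourhood $U$ of the image of $C$. Then $U$ is open both in $\widetilde{\U}$ and in the affine scheme $\widetilde{Y}/\!\!/G$.
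\end{proof}

\begin{lemma}\label{lem:nbhd}
Let $Z\subset N$ be a closed subspace, and let $x\in Z$ be a point which has a neighbourhood in $Z$ that is a scheme. There are an affine scheme $W$ and an \'etale map $W\to\U$ with the following properties:
\begin{enumerate}[\upshape(i)]
\item the map $W\times_\U Z\to Z$ is an open immersion whose image contains $x$;
\item the tangent bundle of $W$ is trivial, and $W\times_\U\widetilde{\U}\cong W\times\C^r$ over $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an affine neighbourhood $Z_0\subset Z$ of $x$ with $\pi^{-1}(Z_0)\cong Z_0\times\C^r$. Let $t_1,\ldots,t_r$ be the coordinates on $\C^r$. Choose an affine neighbourhood $V\subset U$ of $(x,0)$ such that $V\cap\pi^{-1}(Z)\subset\pi^{-1}(Z_0)$. Extend the $t_i$ from this closed subscheme to $V$, and let $W_0\subset V$ be their common zero scheme.

The $dt_i$ form a basis of $\Omega_{U/\U}$ at $(x,0)$, so $W_0\to\U$ is \'etale at that point. Moreover $W_0\times_\U Z=V\cap(Z_0\times\{0\})$ is open in $Z$. The affine bundle $W_0\times_\U\widetilde{\U}\to W_0$ has a tautological section, so it is a vector bundle. Any sufficiently small affine neighbourhood $W\subset W_0$ of $(x,0)$ has the required properties.
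\end{proof}

\subsection{Invariance under the affine bundle}\label{ss:invariance}

\begin{prop}\label{prop:invariance}
The map $\pi^*\colon\HP_*(\MF(\U,w))\to\HP_*(\MF(\widetilde{\U},w))$ is an isomorphism.
\end{prop}

\begin{proof}
Consider the open substacks $\W\subset\U$ which contain $\U\setminus N$ and for which
\[
\pi^*\colon\HP_*(\MF(\W,w))\to\HP_*(\MF(\pi^{-1}\W,w))
\]
is an isomorphism. The substack $\U\setminus N$ is one of them, because both categories are zero by (M1). Choose a maximal such $\W$, and suppose that its complement $Z$ is not empty.

Give $Z$ the reduced structure. It is a closed subspace of $N$, so it has a non-empty open subscheme. Take $W\to\U$ as in Lemma~\ref{lem:nbhd} for a point of this subscheme, and let $Z'\subset Z$ be the image of $W\times_\U Z$. Then $\W'=\W\cup Z'$ is open in $\U$, the substack $Z'$ is closed in $\W'$, and $W$ maps to $\W'$. The map $W\to\W'$ is affine because $\U$ has affine diagonal. By Lemma~\ref{lem:excision}, we have compatible equivalences
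\[
\MF_{Z'}(\W',w)\simeq\MF_{Z'}(W,w),\qquad
\MF_{\pi^{-1}Z'}(\pi^{-1}\W',w)\simeq\MF_{Z'\times\C^r}(W\times\C^r,w).
\]

Push-forward along $W\times\C^r\to W$ is conservative, so the last category is generated by pull-backs from $\MF_{Z'}(W,w)$. By the projection formula, it is Morita equivalent to $\MF_{Z'}(W,w)\otimes\C[t_1,\ldots,t_r]$. By \eqref{A1}, the functor $\pi^*$ induces an isomorphism on $\HP_*$ of the categories with supports.

The exact sequences of (M2) and the five lemma now show that $\pi^*$ is an isomorphism for $\W'$. This contradicts the maximality of $\W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We apply in turn Proposition~\ref{prop:chart} with Lemma~\ref{lem:fold}, then Proposition~\ref{prop:invariance}, and then Lemma~\ref{lem:excision} for $U\subset\widetilde{\U}$. This gives
\[
\HP_*(\DT(N))\cong\HP_*(\MF(\U,w))\cong\HP_*(\MF(\widetilde{\U},w))\cong\HP_*(\MF(U,w)),
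\]
and likewise for the twisted categories.

We next remove the twist, following \cite{TV}. A tensor power of the standard representation of $GL_k$, or of its dual, gives a $\lambda$-twisted vector bundle $T$ of positive rank on $U$. Tensoring with $T$ and with $T^\vee$ gives functors between the twisted and the untwisted category. Both compositions are given by tensoring with $T\otimes T^\vee$. The class of this bundle in $K_0(U)$ is the sum of a positive integer and a nilpotent element. So both compositions act invertibly on $\HP_*$, and the twist does not change $\HP_*$.

Vanishing cycles commute with the smooth map $U\to\U$, and $\widetilde{N}\to N$ is an affine bundle. Together with Proposition~\ref{prop:chart}, this gives
\[
H^*(\widetilde{N},\varphi_w\Q_U)\cong H^*(N,\varphi_w\Q_\U)\cong H^{*-\dim\U}(N,\varphi_N).
\]
Since $\dim\U\equiv\nu\pmod 2$, the result follows from Theorem~\ref{thm:efimov}.
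\end{proof}

\subsection{Smoothness and properness}
In this subsection the categories are untwisted.

\begin{prop}\label{prop:smooth}
If $N$ is a separated scheme, then $\DT(N)$ is smooth over $\C$. If $N$ is proper, then $\DT(N)$ is proper.
\end{prop}

\begin{proof}
If $N$ is proper, then every coherent sheaf on $\U$ supported on $N$ has finite dimensional cohomology. By (M1), the morphism complexes in the folding of $\DT(N)$ have finite dimensional cohomology. This proves properness.

A bimodule $M$ is naturally a summand of $\bigoplus_{i\in\Z}M[2i]$. So compactness of the diagonal bimodule can be checked after folding. By Lemma~\ref{lem:fold}, it suffices to show that the identity is a compact object of the category of continuous $\Z/2$-graded endofunctors of $\MF^\infty(\U,w)$.

By Lemma~\ref{lem:nbhd} for $Z=N$, there are finitely many \'etale maps $f_i\colon W_i\to\U$ such that the $N_i=W_i\times_\U N$ form an open cover of $N$. The open substacks $\U_i=\U\setminus(N\setminus N_i)$ cover $\U$, and $\MF(\U_i,w)\simeq\MF(W_i,w)$ by Lemma~\ref{lem:excision}. Using the finite \v{C}ech resolution of this cover in each variable, it suffices to show that each functor
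\[
f_j^*f_{i*}\colon\MF^\infty(W_i,w)\to\MF^\infty(W_j,w)
\]
is compact.

Let $w_{ij}(x,y)=w(y)-w(x)$. By \cite[Theorem~4.2.3]{Pre1}, the category of continuous functors between these two categories is $\MF^\infty(W_i\times W_j,w_{ij})$. By base change, the kernel of $f_j^*f_{i*}$ is, up to a twist and a shift, the object $g_*\OO$ for the affine morphism
\[
g\colon W_i\times_\U W_j\to W_i\times W_j .
\]
Note that $g^*w_{ij}=0$.

The derivatives of $w_{ij}$ along a frame of the tangent bundle act by zero on every object. Hence $g_*\OO$ is a summand of
\[
g_*\OO\otimes\Kos(dw_{ij})=g_*g^*\Kos(dw_{ij}).
\]
The bounded complex $g^*\Kos(dw_{ij})$ has coherent cohomology sheaves, which live on $g^{-1}(N_i\times N_j)=N_i\cap N_j$. Since $N$ is separated, $g$ restricts to a closed immersion on $N_i\cap N_j$. So the push-forwards of these sheaves are coherent, and $g_*\OO$ is compact.
\end{proof}

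\subsection{Proofs of the theorems}\label{ss:proofs}
Let $\M_S$ be the derived stack of coherent sheaves on $S$. Let $\M_S^\dag$ be the derived stack of pairs $\OO_S\to F$ with $\dim F\leq1$. Both are quasi-smooth and locally of finite type. By \cite{T}, the truncations of their $(-1)$-shifted cotangent stacks are $\mathcal{M}_X$ and $\mathcal{M}_X^\dag$. The stacks $\M$ used to define the DT categories are open substacks of finite type of $\M_S$, of its $\C^*$-rigidification, or of $\M_S^\dag$.

\begin{lemma}\label{lem:moduli}
Each of these stacks $\M$ is embeddable over a basic stack. In the rigidified case, the twists defined by the gerbe $\M_S$ are of the form considered in Subsection~\ref{ss:twist}.
\end{lemma}

\begin{proof}
Let $\M\subset\M_S$ be open of finite type. We may assume that the Hilbert polynomial is constant on $\M$. For $m\gg0$, the push-forward of the universal sheaf twisted by $\OO_S(m)$ is a vector bundle $V_m$ on $\M$, of rank $k$ say. For $l\gg0$, the surjection
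\[
V_m\otimes H^0(S,\OO_S(l))\to V_{m+l}
\]
defines a map $\M\to\Gr/GL_k$, where $\Gr$ is a Grassmannian of quotients of $\C^k\otimes H^0(S,\OO_S(l))$. On truncations, this map is the quotient of Grothendieck's embedding of an open subset of a Quot scheme. So $\M$ is closed in an open substack of the basic stack $\Gr/GL_k$.

The bundles $V_m$ and $V_{m+l}$ have weight one for scalar automorphisms. Hence the map descends to an immersion of the rigidification of $\M$ into the basic stack $\Gr/PGL_k$. The gerbe is pulled back from $BGL_k\to BPGL_k$.

Finally, $\M_S^\dag$ is the relative spectrum of the symmetric algebra on the connective complex $R\Gamma(S,F)^\vee$. So it is affine over the stack of sheaves of dimension at most one, and its open substacks of finite type are embeddable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:moduli} and Theorem~\ref{thm:general}.
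\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saturated}]
The scheme $N$ is quasi-projective, so the claims on smoothness and properness follow from Lemma~\ref{lem:moduli} and Proposition~\ref{prop:smooth}. A smooth dg-category has a compact generator \cite{Toe}. So for proper $N$, the category $\DT(N)$ is Morita equivalent to a smooth and proper $\Z$-graded dg-algebra. By Kaledin's degeneration theorem \cite{Kal}, we have $\HP_*(\DT(N))\cong\HH_*(\DT(N))\otimes\Cu$. Theorem~\ref{thm:main} now gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Choose $\M$ of finite type which contains the image of $N$. By Lemma~\ref{lem:moduli} and Theorem~\ref{thm:zero}, it is a global derived zero locus. Proposition~\ref{prop:chart} shows that the pair $(\U,w)$ of \eqref{def:U} has the stated properties.

If $N$ is a scheme, we replace $\U$ by the open substack of points with finite stabilizers. This substack is Deligne--Mumford, is $\C^*$-invariant, and contains $N$. By (M1) and (M2), the replacement does not change $\MF^{\mathrm{gr}}(\U,w)$.
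\end{proof}

\end{document}
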